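\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,framed,hyperref}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OPTs}{OPT^{\star}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Net}{{\tt Net}}
\newcommand{\OPL}{{\tt OnePassList}}
\newtheorem{fact}{Fact}
\allowdisplaybreaks
\begin{document}

\title{Optimal One-Pass List-$k$-Means and a Streaming PTAS for Constrained $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\em list-$k$-means} problem a dataset $X\subset\R^d$ has a hidden partition into $k$ clusters. The task is to list candidate center sets so that one of them is $(1+\eps)$-approximate for this partition. Goyal, Jaiswal and Kumar~\cite{gjk} showed that, for any fixed $t\le k$ of the clusters, a list of size $(k/\eps)^{O(t/\eps)}$ can be computed in two passes, using space that grows with $\log n$. They deduced a 4-pass PTAS for several constrained $k$-means problems. We determine the list size, the space and the number of passes that the list problem requires.
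\begin{enumerate}
\item {\em List algorithm}: One pass that stores $O(k+t/\eps)$ input points gives a list of size $(1+t+\eps k)^{O(t/\eps)}$. No approximate solution is assumed, and neither bound depends on $n$ or on the aspect ratio.
\item {\em Lower bounds}: Both bounds are tight for all $t\le k$, $k\ge2$ and all sufficiently small $\eps$. In particular, the optimal list size for list-$k$-means is $k^{\Theta(k/\eps)}$. The earlier bounds were $2^{\tilde\Omega(k/\sqrt\eps)}$ and $(k/\eps)^{O(k/\eps)}$.
\item {\em Streaming PTAS}: For all the constrained problems solved in~\cite{gjk}, we find the centers in one pass and output the clustering in a second. We store $O(k/\eps)$ input points and $\poly(k,1/\eps,\log(nd))$ other words. We also show that finding the centers in one pass needs $\Omega(kd/\eps)$ bits in high dimension, even without constraints.
\end{enumerate}
\end{abstract}

\section{Introduction}

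The standard way to measure how well a set of centers summarises Euclidean data is the sum of squared distances.
\begin{quote}
\underline{\bf The $k$-means problem}: For a dataset $X\subset\R^d$ of $n$ points, choose a set $C$ of $k$ centers minimising
$\Phi(C,X)\equiv\sum_{x\in X}\min_{c\in C}\norm{x-c}^2$.
\end{quote}
We write $\OPTs$ for the optimum. The best single center for a set $Y$ is its centroid $\mu(Y)$, whose cost we denote by $\Delta(Y)$. So one may equally ask for a partition $X_1,\dots,X_k$ minimising $\sum_i\Delta(X_i)$.

In a {\em constrained} $k$-means problem only some partitions are allowed. For instance, the $r$-gather problem requires every cluster to have at least $r$ points, and the $r$-capacity problem at most $r$. A point then need not belong to its nearest center. Ding and Xu~\cite{dx15} treated such problems in two stages. The first stage lists candidate center sets without looking at the constraint. The second runs a problem-specific {\em partition algorithm}, which finds the cheapest feasible assignment to each candidate. Bhattacharya, Jaiswal and Kumar~\cite{bjk} isolated the first stage as a problem of its own.
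\begin{quote}
{\bf List-$k$-means}: A partition $X_1,\dots,X_k$ of $X$ is fixed but hidden, and $OPT=\sum_i\Delta(X_i)$. From $X,k,\eps$, compute a list which, with probability at least $3/4$, contains a center set whose cost
\[
\psi(\{c_1,\dots,c_k\},\{X_1,\dots,X_k\})\equiv\min_{\text{permutation }\pi}\sum_{i}\sum_{x\in X_i}\norm{x-c_{\pi(i)}}^2
\]
is at most $(1+\eps)\cdot OPT$.
\end{quote}
They obtained lists of size $(k/\eps)^{O(k/\eps)}$ by $D^2$-sampling, and proved a lower bound of $2^{\tilde\Omega(k/\sqrt\eps)}$. Feng et al.~\cite{fhhw} reduced the constants in the upper bound.

Goyal, Jaiswal and Kumar~\cite{gjk} (see also~\cite{bgjk}) extended the algorithm to any $t\le k$ fixed clusters, say $X_1,\dots,X_t$. Their main theorem starts from a constant factor $k$-means solution and draws $2^t$ batches of $\Theta(t^2/\eps^4)$ samples. It gives a list of size $(k/\eps)^{O(t/\eps)}$ containing a $t$-center set of cost at most $(1+\frac\eps2)\sum_{i\le t}\Delta(X_i)+\frac\eps2OPT$. On a stream this takes two passes, because the sampling distribution is defined by the constant factor solution. Computing that solution also brings a factor $\log n$ into the space.

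We avoid computing a sampling distribution at all. Each point receives a random radius when it arrives, and we run a $k$-center style doubling algorithm in which a point may be discarded only in favour of a point that is close relative to that radius.

\begin{framed}
\noindent\Net($X,M$)\\
\hspace*{0.4in}{\bf Inputs}: Stream $X$ and capacity $M$\\
\hspace*{0.4in}{\bf Output}: At most $M$ points of $X$\\
(1)\ \ $S\leftarrow\emptyset$; $\theta\leftarrow0$\\
(2)\ \ For each arriving point $x$:\\
(3)\hspace*{0.25in} Draw $\rho_x\in\{1,\frac12,\frac14,\dots\}$ with $\pr[\rho_x\le2^{-j}]=4^{-j}$, and add $x$ to $S$\\
(4)\hspace*{0.25in} If $|S|=M+1$:\\
(5)\hspace*{0.5in} $\lambda\leftarrow\min_{y\ne z\in S}\norm{y-z}/\max(\rho_y,\rho_z)$; if $\lambda>\theta$, set $\theta\leftarrow2\lambda$\\
(6)\hspace*{0.5in} Scan $S$ by increasing radius, earlier arrivals first among ties.\\
\hspace*{0.72in} Delete $y$ if a previously scanned, undeleted $z$ has $\norm{y-z}\le\theta\rho_y$\\
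(7)\ \ return($S$)
\end{framed}

We run two copies. The first supplies coarse centers and the second supplies corrections to them.

\begin{framed}
\noindent\OPL($X,k,\eps,t$)\\
\hspace*{0.4in}{\bf Output}: A list $\LL$ of $t$-tuples of centers\\
\hspace*{0.4in}{\bf Constants}: $M=\lceil2^{30}(k+t/\eps)\rceil$; $\tau=\lceil768/\eps\rceil$\\
(1)\ \ In one pass, with independent coins: $C\leftarrow\Net(X,M)$, $S\leftarrow\Net(X,M)$\\
(2)\ \ Let $c(x)$ denote the point of $C$ nearest to $x$\\
(3)\ \ For all multisets $A_1,\dots,A_t$ over $C$ and $T_1,\dots,T_t$ over $S$\\
\hspace*{0.3in} with $|A_i|=\tau$ for every $i$ and $\sum_i|T_i|\le16t\tau$:\\
(4)\hspace*{0.25in} Output $(c_1,\dots,c_t)$, where $c_i=\mu(A_i)+\frac1\tau\sum_{x\in T_i}(x-c(x))$
\end{framed}

\begin{theorem}\label{thm:main}
Let $0<\eps\le\frac12$ and $1\le t\le k$. The algorithm \OPL\ makes one pass, stores $O(k+t/\eps)$ input points and as many other words, and spends $O((k+t/\eps)^2d)$ time per point. Its list has size $(1+t+\eps k)^{O(t/\eps)}$. For any fixed disjoint sets $X_1,\dots,X_t\subseteq X$, with probability at least $\frac34$ the list contains $(c_1,\dots,c_t)$ such that
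\[
\sum_{i=1}^t\Phi(c_i,X_i)\le\Big(1+\frac\eps2\Big)\sum_{i=1}^t\Delta(X_i)+\frac\eps2\cdot\OPTs .
\]
\end{theorem}

Since $\OPTs\le OPT$ for every partition, this implies the guarantee of~\cite{gjk}. For $t=k\ge2$ the list has size $k^{O(k/\eps)}$. So $k$-means has a PTAS with running time $nd\cdot k^{O(k/\eps)}$, and a constrained version needs only $k^{O(k/\eps)}$ calls to its partition algorithm. This removes the $\log(1/\eps)$ from the exponent of the known schemes~\cite{fms07,bjk}, which matters when $1/\eps$ is superpolynomial in $k$. For fixed $k$ the time is $nd\cdot2^{O(1/\eps)}$.

The proof is in Section~\ref{sec:good-centers}. The set returned by \Net\ depends on the order of the stream in a complicated way. However, it must contain every point whose radius is unusually small for its neighbourhood. These points form an importance sample that does not depend on the order and has only local correlations. The algorithm never learns the sampling probabilities. It does not need them, because the enumeration covers a rounded form of the corresponding unbiased estimator.

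Several ingredients are classical. \Net\ combines the doubling algorithm of Charikar et al.~\cite{ccfm} with Plesn\'{\i}k's greedy rule for weighted $k$-center~\cite{ple87}, and its random weights are in the spirit of precision sampling~\cite{ako}. The local scale in the analysis is the Mettu--Plaxton radius~\cite{mp03}, in the counting form of~\cite{bcis}. Selecting local minima of random labels at that scale is familiar from parallel facility location (e.g.,~\cite{cgjkv}). The final rounding is the sampling argument of Inaba et al.~\cite{inaba}.

\subsection{Lower bounds}

Neither bound of Theorem~\ref{thm:main} can be improved, even under a guarantee weaker than that of~\cite{gjk}.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $1\le t\le k$ and $\eps\le2^{-11}$. Suppose that, for every dataset and every partition $X_1,\dots,X_k$, an algorithm lists with probability at least $\frac34$ a $t$-center set $\mathcal C$ with
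$\psi(\mathcal C,\{X_1,\dots,X_t\})\le\sum_{i\le t}\Delta(X_i)+\eps\cdot OPT$.
\begin{enumerate}
\item[(a)] On some dataset its list has expected size $(1+t+\eps k)^{\Omega(t/\eps)}$.
\item[(b)] Suppose the list has at most $\Lambda$ entries and is computed from the memory left at the end of the stream. If $d\ge8\log_2(2\,t!\,\Lambda)$, this memory has $\Omega((k+t/\eps)d)$ bits, even for inputs in $\{\pm1\}^d$.
\end{enumerate}
\end{theorem}

A point of $\{\pm1\}^d$ occupies $d$ bits, so (b) matches the number of points that we store. Part (a) uses the standard basis as the dataset, as in~\cite{bjk}, with clusters of size $\Theta(1/\eps)$.

\subsection{Streaming algorithms}

Suppose each point has one of $\Gamma$ colours. The {\em profile} $h(\sigma)$ of an assignment $\sigma:X\to[k]$ records how many points of each colour go to each center. A {\em count-constrained} problem asks for $c=(c_1,\dots,c_k)$ and $\sigma$ minimising
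\[
\cost_X(c,\sigma)+\pen(h(\sigma)),\qquad\text{where }\cost_X(c,\sigma)\equiv\sum_{x\in X}\norm{x-c_{\sigma(x)}}^2 .
\]
Here $\pen$ is a given function with values in $[0,\infty]$ that can be evaluated in polynomial space. We assume that the optimum is finite.

Classical, $r$-gather and $r$-capacity $k$-means have $\Gamma=1$. Semi-supervised $k$-means charges for the set difference from a given $k$-clustering, and has $\Gamma=k$. Chromatic and $l$-diversity clustering are also count-constrained. In addition we consider {\em fault tolerant} $k$-means, in which each point pays for its $l$ nearest centers.

\begin{theorem}\label{thm:ptas}
Let $k\ge2$ and $0<\eps\le\frac12$, and let $n$ be a known bound on the length of the stream. Every count-constrained problem, and fault tolerant $k$-means, has an algorithm that outputs $k$ centers after one pass and the assignment of every point during a second pass over the same stream. With probability at least $\frac23$ the solution is feasible and $(1+\eps)$-approximate.

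The algorithm stores $O(k/\eps)$ input points and $P=\poly(k,\Gamma,1/\eps,\log(nd))$ other words, and spends $O(dP)$ time per point. Between the passes it solves $k^{O(k/\eps)}$ partition problems on weighted instances of size at most $P$.
\end{theorem}

This covers all five problems in the streaming theorem of~\cite{gjk}. That theorem uses $(k/\eps)^{O(k/\eps)}\log n$ space and five passes, or four passes with an extra logarithmic dependence on the aspect ratio. The impossibility argument given there for chromatic clustering has $n/2$ colours, so it is consistent with Theorem~\ref{thm:ptas}. The number of points that we store is again optimal.

\begin{theorem}\label{thm:kmeans-lower}
There is a constant $c_1$ such that the following holds for $k\ge2$, $\eps\le\frac1{48}$ and $d\ge c_1k/\eps$. A one-pass algorithm that outputs $(1+\eps)$-approximate $k$-means centers with probability at least $\frac23$ uses $\Omega(kd/\eps)$ bits, even on $O(k/\eps)$ points of $\{0,\pm1\}^d$.
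\end{theorem}

\paragraph{Comparison with coreset based algorithms.}
It is known that centers can be found in one pass by maintaining a coreset that respects assignment constraints~\cite{bfs,bcj,hllw}. For cardinality constraints, Prabhu et al.~\cite{pssw} recently gave coresets of $\tilde O(k/\eps^6)$ points; see also~\cite{price}. Without constraints, streaming algorithms match the offline coreset size and use, for example, $\tilde O(dk/\eps^4)$ words~\cite{cwwz,wwxz}. A coreset that preserves the cost of all center sets needs $\Omega(k/\eps^2)$ points~\cite{clss}, so storing one cannot give our bound. Theorem~\ref{thm:ptas} is an improvement in high dimension, where the stored points dominate the space. For small $d$ its additive term can exceed the size of a coreset. Theorem~\ref{thm:main} has no such term.

Keeping one summary to generate centers and another to evaluate them is the idea behind weak coresets~\cite{fms07,jk24}. The quantity $kd/\eps$ also governs streaming low-rank approximation~\cite{glpw,woo14}, where the output is a subspace rather than a finite list of centers.

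\section{Preliminaries}

Datasets are multisets, and coinciding points count as different elements. A word holds a real number or a counter. Output is write-only. We have not optimised constants. We write $B(x,r)=\{y\in X:\norm{x-y}\le r\}$ and $a^+=\max(a,0)$, and we use $\norm{a+b}^2\le2\norm a^2+2\norm b^2$ without comment.

\begin{fact}\label{fact:mean}
For a nonempty $Y\subset\R^d$ and $c\in\R^d$, $\Phi(c,Y)=\Delta(Y)+|Y|\cdot\norm{c-\mu(Y)}^2$.
\end{fact}

The next two facts are not needed for Theorem~\ref{thm:main}.

\begin{fact}[\cite{cw09}]\label{fact:jl}
For $0<\eps,\delta\le\frac12$ there is $D=O(\eps^{-2}\log\frac1\delta)$ with the following property. Let $\Pi$ be a $D\times d$ matrix with $O(\log\frac1\delta)$-wise independent entries, uniform in $\{\pm D^{-1/2}\}$. Then each fixed $v$ satisfies $\norm{\Pi v}^2\in(1\pm\eps)\norm v^2$ with probability at least $1-\delta$.
\end{fact}

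\begin{fact}[{\cite[Theorem 4.6.1]{ver18}}]\label{fact:gram}
There is a constant $c_0$ such that, if $h\ge c_0N$, the Gram matrix of $N$ independent uniform vectors from $\{\pm h^{-1/2}\}^h$ has all its eigenvalues in $[\frac{11}{12},\frac{13}{12}]$ with probability at least $\frac56$.
\end{fact}

\section{Algorithm for the list-$k$-means problem}\label{sec:good-centers}

In this section we prove Theorem~\ref{thm:main}. Fix $X$ and its order, and define $R\ge0$ by
\begin{equation}\label{eqn:R}
R^2=\frac{2^{13}\,\OPTs}{M}\le\frac{2^{-17}\,\OPTs}{k+t/\eps}.
\end{equation}
The quantity $R$ appears only in the analysis.

\subsection{Covering properties of the net}

In step (6) of \Net\ we have $\theta\ge\lambda$, so the two points attaining $\lambda$ cannot both survive. Hence $|S|\le M$ after each point is processed. The first lemma holds for every outcome of the radii.

\begin{lemma}\label{lem:cover}
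At all times, every point $x$ seen so far has a representative $s\in S$ with $\rho_s\le\rho_x$ and $\norm{x-s}\le4\theta\rho_x$.
\end{lemma}
\begin{proof}
Follow the chain $x=x_0,x_1,\dots,x_p=s\in S$, in which $x_j$ was deleted on account of $x_{j+1}$ when the threshold was $\theta_j$. Along the chain the radii do not increase and the thresholds do not decrease. Step $j$ has length at most $\theta_j\rho_{x_j}$.

First consider the steps with $j=0$ or $\theta_j>\theta_{j-1}$. The threshold at least doubles whenever it changes, so these steps have total length at most $2\theta\rho_x$.

Now let $\theta_j=\theta_{j-1}$. The point $x_j$ survived the scan that deleted $x_{j-1}$. Had $x_{j+1}$ arrived before that scan, it would have survived it too, and it would have caused the deletion of $x_j$ then. So $x_{j+1}$ arrived after $x_j$. It nevertheless precedes $x_j$ in the scan order, and therefore $\rho_{x_{j+1}}\le\rho_{x_j}/2$. Hence these steps also have total length at most $2\theta\rho_x$. \qed
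\end{proof}

Call a run of \Net\ {\em good} if its final threshold satisfies $4\theta\le R$.

\begin{lemma}\label{lem:good}
A run is good with probability at least $\frac{15}{16}$.
\end{lemma}
\begin{proof}
If $\OPTs=0$, any $M+1$ points include two that coincide, so $\theta$ stays $0$. Otherwise fix an optimal $k$-means solution, and let $d_x$ be the distance from $x$ to its center. Call $x$ {\em far} if $d_x>R\rho_x/16$. Since $\pr[\rho_x\le u]\le u^2$ for all $u\ge0$, the expected number of far points is at most $256\,\OPTs/R^2=M/32$.

Suppose $4\theta>R$. At the last increase of $\theta$ there were $M+1$ points with $\norm{y-z}>\frac R8\max(\rho_y,\rho_z)$ for all pairs. By the triangle inequality, each optimal cluster contains at most one of them that is not far. So there are at least $M+1-k>M/2$ far points. By Markov's inequality this has probability at most $\frac1{16}$. \qed
\end{proof}

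For $x\in X$, let the {\em local scale} $u_x$ be the largest $u\in\{1,\frac12,\frac14,\dots\}$ such that $u^2|B(x,3Ru)|\le\frac12$. It is not random. The value $u=1$ never qualifies, so maximality gives
\begin{equation}\label{eqn:scale}
u_x^2\,|B(x,3Ru_x)|\le\tfrac12\qquad\text{and}\qquad4u_x^2\,|B(x,6Ru_x)|>\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:anchors}
Let $\mathbf 1_C$ be the indicator that the run producing $C$ is good. Then
\[
\E[\mathbf 1_C\,\Phi(C,X)]\le4\,\OPTs,\qquad
\E[\mathbf 1_C\,\norm{x-c(x)}^2]\le136R^2u_x^2\quad\text{for all }x\in X.
\]
\end{lemma}
\begin{proof}
We may generate $\rho_y^2$ by rounding a uniform $U_y\in(0,1]$ up to a power of $4$, so that $\rho_y^2<4U_y$. Fix $z\in\R^d$ and a nonempty $Y\subseteq X$, and let $y\in Y$ minimise $U_y$. Then $y$ is uniform in $Y$ and $\E[U_y]\le1/|Y|$. In a good run, Lemma~\ref{lem:cover} gives $\norm{z-c(z)}\le\norm{z-y}+R\rho_y$. Therefore
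\begin{equation}\label{eqn:near}
\E[\mathbf 1_C\,\norm{z-c(z)}^2]\le\frac{2\Phi(z,Y)+8R^2}{|Y|}.
\end{equation}
Let $Y$ be an optimal cluster and $z=\mu(Y)$. Then Fact~\ref{fact:mean} and~(\ref{eqn:near}) give $\E[\mathbf 1_C\Phi(C,Y)]\le3\Delta(Y)+8R^2$. Summing over the clusters and using $8kR^2\le\OPTs$ proves the first bound.

For the second, take $z=x$ and $Y=B(x,6Ru_x)$. By~(\ref{eqn:scale}) we have $1/|Y|<8u_x^2$, so the right side of~(\ref{eqn:near}) is at most $(72+64)R^2u_x^2$. \qed
\end{proof}

\subsection{The sample contained in the net}

We now look at the radii of the run producing $S$. Let $N_x=B(x,Ru_x)$. Call $x$ {\em isolated} if $\rho_x\le u_x$ and every other $y\in N_x$ has $\rho_y>u_x$. Let $P_x$ be the probability of this event.

\begin{lemma}\label{lem:isolated}
We have $P_x\ge u_x^2/2$. In a good run, every isolated point belongs to $S$.
\end{lemma}
\begin{proof}
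By independence, a union bound and~(\ref{eqn:scale}), $P_x\ge u_x^2(1-u_x^2|N_x|)\ge u_x^2/2$. In a good run, the representative $s$ of an isolated point $x$ has $\rho_s\le\rho_x\le u_x$ and $\norm{x-s}\le R\rho_x\le Ru_x$. Isolation forces $s=x$. \qed
\end{proof}

Put $\xi_x=1/P_x$ if $x$ is isolated, and $\xi_x=0$ otherwise. Then $\E[\xi_x]=1$. The following key lemma says that these weights obey the variance bound of an independent sample, up to a constant. The expectation is not conditioned on the run being good.

\begin{lemma}\label{lem:variance}
For any fixed vectors $(v_x)_{x\in X}$,
\[
\E\Big\|\sum_x(\xi_x-1)v_x\Big\|^2\le8\sum_x\frac{\norm{v_x}^2}{u_x^2}.
\]
\end{lemma}
\begin{proof}
For $x\ne y$, write $x\sim y$ if $N_x\cap N_y\ne\emptyset$. The variable $\xi_x$ depends only on the radii in $N_x$. So for $x\ne y$, the variables $\xi_x$ and $\xi_y$ are independent unless $x\sim y$.

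Let $x\sim y$, so that $\norm{x-y}\le R(u_x+u_y)$. If $u_y\ge4u_x$, then $B(x,6Ru_x)\subseteq B(y,3Ru_y)$, because $7u_x+u_y\le3u_y$. This gives
$4u_x^2|B(x,6Ru_x)|\le u_y^2|B(y,3Ru_y)|\le\frac12$, contrary to~(\ref{eqn:scale}). Hence $u_y\le2u_x$, and so $y\in B(x,3Ru_x)$. It follows that
\begin{equation}\label{eqn:degree}
\sum_{y:\,y\sim x}u_y^2\le4u_x^2\,|B(x,3Ru_x)|\le2 .
\end{equation}

We have $\mathrm{Var}(\xi_x)\le1/P_x\le2/u_x^2$. For $x\ne y$ we have $0\le\E[\xi_x\xi_y]\le u_x^2u_y^2/(P_xP_y)\le4$, so $|\mathrm{Cov}(\xi_x,\xi_y)|\le3$. Expand the square and use
$2\norm{v_x}\norm{v_y}\le\norm{v_x}^2u_y^2/u_x^2+\norm{v_y}^2u_x^2/u_y^2$. The expectation is then at most
\[
2\sum_x\frac{\norm{v_x}^2}{u_x^2}+3\sum_x\sum_{y:\,y\sim x}\norm{v_x}\norm{v_y}
\le\sum_x\frac{\norm{v_x}^2}{u_x^2}\Big(2+3\sum_{y:\,y\sim x}u_y^2\Big),
\]
and~(\ref{eqn:degree}) completes the proof. \qed
\end{proof}

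\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Resources.} Each run holds at most $M+1$ points, and steps (5) and (6) take $O(M^2d)$ time. The enumeration needs $O(t\tau)$ indices. There are at most $\binom{M+\tau}{\tau}^t$ choices of the $A_i$ and at most $\binom{Mt+16t\tau}{16t\tau}$ choices of the $T_i$. Since $M/\tau=O(t+\eps k)$,
\[
|\LL|\le\big(e(1+M/\tau)\big)^{17t\tau}=(1+t+\eps k)^{O(t/\eps)}.
\]

\paragraph{A random candidate.} We use auxiliary randomness to exhibit a good entry of the list. An empty $X_i$ may take any center, so assume $n_i=|X_i|\ge1$. Let $v_x=x-c(x)$. Draw $\tau$ independent uniform points $x$ of $X_i$, and let $A_i$ consist of their images $c(x)$. Let $T_i$ contain $m_x$ copies of each $x\in X_i$, where, given the radii, the $m_x$ are independent Poisson variables with means $\tau\xi_x/n_i$. Define $c_i$ as in step (4). Then
\begin{align*}
c_i-\mu(X_i)={}&\Big(\mu(A_i)-\frac1{n_i}\sum_{x\in X_i}c(x)\Big)+\frac1{n_i}\sum_{x\in X_i}(\xi_x-1)v_x\\
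&+\frac1\tau\sum_{x\in X_i}\Big(m_x-\frac{\tau\xi_x}{n_i}\Big)v_x .
\end{align*}
Call the three terms $Z_1,Z_2,Z_3$. Condition on the run producing $C$, which fixes the $v_x$. The three terms then have mean zero. They are uncorrelated, since $Z_1$ is independent of the others and $Z_3$ has mean zero given the $\xi_x$. Their second moments satisfy
\begin{align*}
n_i\,\E\norm{Z_1}^2&\le\frac1\tau\sum_{x\in X_i}\norm{c(x)-\mu(X_i)}^2\le\frac2\tau\big(\Phi(C,X_i)+\Delta(X_i)\big),\\
n_i\,\E\norm{Z_2}^2&\le\frac8{n_i}\sum_{x\in X_i}\frac{\norm{v_x}^2}{u_x^2}\qquad\text{(Lemma~\ref{lem:variance})},\\
n_i\,\E\norm{Z_3}^2&=\frac{n_i}{\tau^2}\sum_{x\in X_i}\frac\tau{n_i}\norm{v_x}^2=\frac1\tau\Phi(C,X_i).
\end{align*}
Let $\mathcal E=\sum_in_i\norm{c_i-\mu(X_i)}^2$. We sum over $i$ and average over $C$ using Lemma~\ref{lem:anchors}. As the $X_i$ are disjoint,
\begin{align*}
\E[\mathbf 1_C\,\mathcal E]&\le\frac2\tau\sum_i\Delta(X_i)+\frac{12}\tau\OPTs+1088\,tR^2\\
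&\le\frac\eps{32}\Big(\sum_i\Delta(X_i)+\OPTs\Big).
\end{align*}
The last step uses $12/\tau\le\eps/64$ and, from~(\ref{eqn:R}), $1088\,tR^2\le\eps\,\OPTs/64$.

\paragraph{Success probability.} Each of the following events has probability at most $\frac1{16}$:
\begin{enumerate}
\item the run producing $C$ is not good (Lemma~\ref{lem:good});
\item the run producing $S$ is not good (Lemma~\ref{lem:good});
\item $\sum_i|T_i|>16t\tau$ (Markov's inequality, since $\E|T_i|=\tau$);
\item $\mathbf 1_C\,\mathcal E>\frac\eps2(\sum_i\Delta(X_i)+\OPTs)$ (Markov's inequality).
\end{enumerate}
Suppose none of them occurs. The $T_i$ contain only isolated points, which lie in $S$ by Lemma~\ref{lem:isolated}. So $(c_1,\dots,c_t)\in\LL$. By Fact~\ref{fact:mean} its cost is $\sum_i\Delta(X_i)+\mathcal E$, which is within the stated bound. \qed

\section{Streaming algorithm for constrained $k$-means}\label{sec:streaming}

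It remains to select an entry of the list and to assign the points. Both tasks involve only distances from data points to listed centers, so they can be carried out after a random projection. Throughout this section, $Y\subset\R^D$ is a coloured stream of at most $n$ points, and $W$ is its optimal unconstrained $k$-means cost.

\subsection{Partition algorithms}

We use sampling in rings~\cite{chen09}, together with dual prices and a separate treatment of distant centers as in~\cite{pssw}. Prices learnt from a sample are also a standard tool for online assignment~\cite{dh09}. We give complete proofs, because the second pass has to meet the counts exactly.

The first lemma rests on Meyerson's online algorithm~\cite{mey01} and is proved in Appendix~\ref{app:groups}.

\begin{lemma}\label{lem:groups}
For any integer $s\ge1$ there is a one-pass algorithm using $\poly(k,\Gamma,D,s,\log n)$ words that, with probability at least $0.99$, partitions $Y$ into $O(\Gamma k\log^2n)$ single-coloured groups with these properties.
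\begin{enumerate}
\item Each group $G$ lies within distance $r_G$ of a point $a_G$, and $\sum_G|G|r_G^2\le\kappa W$ for a fixed $\kappa=O(k\log n)$.
\item The algorithm holds $a_G$, $r_G$, $|G|$ and $s$ samples of $G$. Given the partition, the samples are independent and uniform. If $|G|\le s$, it also holds all members of $G$ and their positions in the stream.
\item The group of any point can be recomputed in a later pass.
\end{enumerate}
\end{lemma}

Within a group we will describe a point by a vector $e\in\{0,\dots,L\}^k$, where $e_i$ is the cost of assigning it to $i$. A {\em rule} consists of prices $p\in\{0,\dots,L\}^k$ and an order on $[k]$. It sends $e$ to the first index minimising $e_i-p_i$. There are $(L+1)^kk!$ rules. Two multisets of $N$ vectors each are {\em close} if, under every rule, their total costs differ by at most $N$, and the numbers of vectors sent to any one index differ by at most $N/(k^2L)$.

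\begin{lemma}\label{lem:transfer}
Let $H$ and $H'$ be close, with $N\ge k^4L^2$. Suppose an assignment of $H$ has cost $T$ and counts $q=(q_1,\dots,q_k)$. Given $H$ and $q$, a randomised algorithm can assign the vectors of $H'$ as they arrive, with counts exactly $q$ and with a cost $T'$ satisfying $\E[(T'-T)^+]\le4N$.
\end{lemma}
\begin{proof}
By linear programming duality, the least cost of assigning $H$ with counts $q$ is
\begin{equation}\label{eqn:dual}
\max_{p\in\R^k}\ \sum_iq_ip_i+\sum_{e\in H}\min_i(e_i-p_i).
\end{equation}
By total unimodularity some maximiser is integral. Shift it so that $\max_ip_i=L$, and raise its negative entries to $0$. The shift preserves the objective. The raising changes none of the minima, so it does not decrease the objective. Thus we may take $p\in\{0,\dots,L\}^k$.

Call $i$ {\em tight} for $e$ if it minimises $e_i-p_i$. By complementary slackness, $q$ lies in the polytope of count vectors of fractional assignments that use only tight indices. A generic linear function is maximised over this polytope by sending every $e$ to its tight index with the largest coefficient. So every vertex is the count vector of a rule with prices $p$. Hence there is a distribution on at most $k$ such rules whose expected count vector on $H$ is $q$. It can be found in polynomial time, since linear optimisation over the polytope is easy~\cite{gls}. Its expected cost on $H$ equals~(\ref{eqn:dual}), which is at most $T$.

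For each arriving vector, draw a rule independently from this distribution and {\em propose} the index $i$ that it gives. Call $i$ {\em full} if it already has $q_i$ vectors. If the proposed index is not full, accept it. Otherwise {\em redirect} the vector to the smallest index that is not full. The final counts are exactly $q$.

Let $Q_i$ be the total number of proposals to $i$, and let $V=\sum_i(Q_i-q_i)^+$. Closeness and $\mathrm{Var}(Q_i)\le N$ give
\[
\E[V]\le k\Big(\frac N{k^2L}+\sqrt N\Big)\le\frac{2N}{kL}.
\]
We claim that each index $i$ receives at most $V$ redirected vectors. Consider the last one that it receives, and let $J$ be the set of indices that were full just before. Every vector redirected up to this time was proposed to $J$ and placed in $J\cup\{i\}$. So the number of proposals to $J$ up to this time equals $\sum_{j\in J}q_j$ plus the number of vectors redirected to $i$. This proves the claim.

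Redirections therefore add at most $kL\,\E[V]\le2N$ to the cost in expectation. The cost of the proposals has mean at most $T+N$, by closeness, and standard deviation at most $L\sqrt N\le N$. Adding the three contributions proves the lemma. \qed
\end{proof}

We now define a {\em proxy} $\hat Y=\bigcup_G\hat G$ from the groups of Lemma~\ref{lem:groups}. If $|G|\le s$, let $\hat G=G$. If $|G|=N>s$, let $\hat G$ consist of the $s$ samples, with multiplicities $\lfloor N/s\rfloor$ or $\lceil N/s\rceil$ that sum to $N$. The squares of these multiplicities sum to at most $2N^2/s$. So, for any $f:G\to[0,1]$, Hoeffding's inequality gives
\begin{equation}\label{eqn:hoeffding}
\pr\Big[\Big|\sum_{y\in\hat G}f(y)-\sum_{y\in G}f(y)\Big|>\delta N\Big]\le2\exp(-\delta^2s).
\end{equation}

\begin{lemma}\label{lem:proxy}
There is $s=\poly(k,1/\eps,\log(n\Gamma\Lambda))$ such that, for any fixed list of at most $\Lambda$ center tuples, with probability at least $0.98$ the following hold for every listed $c$.
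\begin{enumerate}
\item[(i)] For every assignment $\sigma$ of $Y$ there is an assignment $\hat\sigma$ of $\hat Y$ with the same profile and
$\cost_{\hat Y}(c,\hat\sigma)\le(1+O(\eps))\cost_Y(c,\sigma)+O(\eps)W$.
\item[(ii)] Given any assignment $\hat\sigma$ of $\hat Y$, a second pass outputs an assignment $\sigma$ of $Y$ with the same profile. With probability at least $0.99$ over the coins of that pass,
$\cost_Y(c,\sigma)\le(1+O(\eps))\cost_{\hat Y}(c,\hat\sigma)+O(\eps)W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We preserve the counts inside every group, and hence the profile. If $|G|\le s$ or $r_G=0$, assignments carry over between $G$ and $\hat G$ at no cost.

Consider any other group, and put $\beta_G=\eps r_G^2/\kappa$ and $L=\lceil4\kappa/\eps^3\rceil$. Call $i$ {\em near} if $\norm{a_G-c_i}\le r_G/\eps$, and {\em distant} otherwise. For $y\in G$, set $e_i(y)=\lfloor\norm{y-c_i}^2/\beta_G\rfloor\le L$ if $i$ is near, and $e_i(y)=0$ if $i$ is distant.

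Apply~(\ref{eqn:hoeffding}) with $\delta=1/(k^2L)$ to the $k$ indicator functions of each rule and to its cost divided by $L$. Take a union bound over rules, groups and listed tuples. For a suitable $s\ge k^4L^2$ of the stated size, with probability at least $0.99$ the vectors of $G$ and of $\hat G$ are close in all cases. Together with Lemma~\ref{lem:groups}, this gives the probability $0.98$.

For distant $i$, all $y\in G$ satisfy $\norm{y-c_i}\in(1\pm\eps)\norm{a_G-c_i}$. So two assignments with equal counts pay the same for distant centers, up to a factor $1+O(\eps)$. The payment for near centers is $\beta_G$ times the integer cost, up to an additive $\beta_G|G|$. Also, $\sum_G\beta_G|G|\le\eps W$.

For (i), apply Lemma~\ref{lem:transfer} from $G$ to $\hat G$, and take an outcome with $T'\le T+4|G|$. For (ii), apply it from $\hat G$ to $G$ in all groups at once. The nonnegative variable $\sum_G\beta_G(T'_G-T_G)^+$ has mean at most $4\eps W$, so it is at most $400\eps W$ with probability at least $0.99$. \qed
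\end{proof}

\subsection{Count-constrained $k$-means clustering}

We prove Theorem~\ref{thm:ptas} for these problems. Let $\Lambda=k^{O(k/\eps)}$ be the bound on the list size for $t=k$. Choose $\Pi$ from Fact~\ref{fact:jl} with $\delta=1/(100nk\Lambda)$, and store only its seed. The seed length and $D$ are $\poly(k,1/\eps,\log(nd))$.

In the first pass, run \OPL\ on $X$ and, with independent coins, build the proxy $\hat Y$ of $Y=\Pi X$. Then enumerate the list, and keep the pair $(c,\hat\sigma)$ minimising $\cost_{\hat Y}(\Pi c,\hat\sigma)+\pen(h(\hat\sigma))$. For each $c$ this is a partition problem on an instance with integer weights. For $r$-gather and $r$-capacity clustering it is a minimum cost flow problem, and in general exhaustive search solves it in polynomial space. Output $c$. In the second pass, assign the points by Lemma~\ref{lem:proxy}(ii). The only $d$-dimensional vectors stored are those of the two nets.

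Let $V^\star$ be the optimal value and $\sigma^\star$ an optimal assignment. Note that $\OPTs\le V^\star$. With probability at least $\frac34$, Theorem~\ref{thm:main} gives a listed $c^\star$ for which $(c^\star,\sigma^\star)$ has value at most $(1+\eps)V^\star$. With probability at least $0.99$, $\Pi$ preserves all squared distances between data points and listed centers within $1\pm\eps$. In that case $W\le\cost_Y(\Pi c^\star,\sigma^\star)=O(V^\star)$.

By Lemma~\ref{lem:proxy}(i), the chosen pair has value at most $(1+O(\eps))V^\star$ on $\hat Y$. By (ii), the output has the same penalty, and has value at most $(1+O(\eps))V^\star$ on $Y$ and hence on $X$. The total failure probability is at most $0.25+0.01+0.02+0.01<\frac13$. Dividing $\eps$ by a constant finishes the proof. \qed

\subsection{Fault tolerant $k$-means clustering}

Feed $l$ copies of every point to \OPL, as in the reduction of~\cite{dx15}. An optimal solution partitions the copies among its centers. So, with probability at least $\frac34$, the list contains a $(1+\eps)$-approximate solution.

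For a listed $c$, let $f(y)$ be the sum of the $l$ smallest values of $\norm{y-\Pi c_i}^2$. We choose the $c$ that minimises $\sum_{y\in\hat Y}f(y)$. The function $\sqrt f$ is $\sqrt l$-Lipschitz, being a minimum of such functions. Consider a group with $|G|>s$ and $r_G>0$. If $f(a_G)>lr_G^2/\eps^2$, then $f$ is constant on $G$ up to a factor $1+O(\eps)$. Otherwise $f\le4lr_G^2/\eps^2\le l\beta_GL$ on $G$. Then~(\ref{eqn:hoeffding}) with $\delta=1/L$ bounds the error on $G$ by $l\beta_G|G|$, and this holds for all groups and all listed $c$ with probability at least $0.99$.

The additive errors sum to at most $\eps lW\le\eps\sum_{y\in Y}f(y)$. So every candidate is evaluated within a factor $1+O(\eps)$. The second pass assigns each point to its $l$ nearest centers. This completes the proof of Theorem~\ref{thm:ptas}. \qed

\section{Impossibility results}\label{sec:lower}

In both parts of Theorem~\ref{thm:lower}, let $t'=\min(t,k-1)\ge t/2$ and $m=\lfloor1/(256\eps)\rfloor\ge8$. By Fact~\ref{fact:mean}, one of the $t!$ orderings of a successful entry satisfies
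\begin{equation}\label{eqn:excess}
\sum_{i=1}^{t'}|X_i|\cdot\norm{c_i-\mu(X_i)}^2\le\eps\cdot OPT .
\end{equation}

\subsection{List size}

We prove Theorem~\ref{thm:lower}(a). Let $X$ be the standard basis of $\R^n$, where $n=k+4t'm$, and identify it with $[n]$. Put $z=n/m$, so that $z\ge\max(4,\,1+t+\eps k)$. Choose disjoint $m$-sets $X_1,\dots,X_{t'}$ uniformly at random, and split the other points into $k-t'$ nonempty clusters. A nonempty set of $j$ basis vectors has $\Delta=j-1$, so $OPT=n-k=4t'm$. The number of possible tuples $(X_1,\dots,X_{t'})$ is at least
\[
\binom{\lceil n/2\rceil}{m}^{t'}\ge(z/2)^{t'm}\ge z^{t'm/2}.
\]

Fix $c_1,\dots,c_{t'}$, and let $Y_i$ be the set of coordinates in which $mc_i$ is at least $\frac12$. The vector $m\mu(X_i)$ is the indicator of $X_i$. So~(\ref{eqn:excess}) implies
\[
\sum_i|X_i\,\triangle\,Y_i|\le4m^2\sum_i\norm{c_i-\mu(X_i)}^2\le16\eps t'm^2\le\frac{t'm}{16}.
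\]
The number of tuples with this property is at most
\[
\sum_{j\le t'm/16}\binom{t'n}{j}\le(16ez)^{t'm/16}\le z^{t'm/4},
\]
where we used $16e\le z^3$. Also $t!\le(t'+1)^{t'}\le z^{t'}$. Thus a fixed entry succeeds with probability at most $z^{t'-t'm/4}\le z^{-t'm/8}$ over the partition. The list is independent of the partition, so $\E|\LL|\ge\frac34z^{t'm/8}\ge z^{t'm/16}$. \qed

\subsection{Space for the list problem}

Both space bounds use the following standard form of Fano's inequality. We apply it with $\omega$ as the coins of the algorithm and $\Sigma$ as its memory.

\begin{lemma}\label{lem:fano}
Let $Z_1,\dots,Z_K,\omega$ be independent, and let $\Sigma$ be a $b$-bit function of them. Suppose $(\Sigma,\omega)$ determines sets $E_1,\dots,E_K$ such that each $E_j$ has measure at most $2^{-\gamma}$ under the law of $Z_j$, while $\pr[Z_j\in E_j]\ge\frac12$. Then $b\ge K(\gamma/2-1)$.
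\end{lemma}
\begin{proof}
The mutual information $I(Z_j;\Sigma,\omega)$ is the divergence of the joint law from the product law. The event $Z_j\in E_j$ has probability at least $\frac12$ under the former and at most $2^{-\gamma}$ under the latter. By data processing, $I(Z_j;\Sigma,\omega)\ge\gamma/2-1$. By independence, these quantities sum to at most $I(Z_1,\dots,Z_K;\Sigma\mid\omega)\le b$. \qed
\end{proof}

To prove Theorem~\ref{thm:lower}(b), take $K=\lceil k/t'\rceil+m$ blocks $Z_1,\dots,Z_K$, each consisting of $t'$ independent uniform points of $\{\pm1\}^d$. There are $n=Kt'=\Omega(k+t/\eps)$ points, and $n-k+1\le2t'm$.

For a given $j$, let $X_1,\dots,X_{t'}$ be the singletons of block $j$. Add $k-1-t'$ further singletons, and put the remaining $n-k+1$ points in one cluster. Then $\eps\cdot OPT\le2\eps t'md\le t'd/128$. By~(\ref{eqn:excess}), the signs of a successful entry, suitably ordered, differ from $Z_j$ in at most $t'd/128$ positions.

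A Hamming ball of this radius has at most $2^{t'd/4}$ elements. So, with probability at least $\frac34$, $Z_j$ lies in a set of at most $t!\,\Lambda\,2^{t'd/4}\le2^{t'd/2}$ strings determined by the list. Lemma~\ref{lem:fano} with $\gamma=t'd/2$ gives $b\ge K(t'd/4-1)\ge nd/8$. \qed

\subsection{Space for the classical $k$-means problem}

We prove Theorem~\ref{thm:kmeans-lower}. Let $K=\lfloor1/(24\eps)\rfloor\ge2$ and $N=K(k-1)$, and split $[N]$ into $K$ blocks of size $k-1$. Let $h\in(d/4,d/2]$ be a power of two. For large $c_1$ we have $h\ge\max(c_0,1)N$. We describe the instance scaled by $h^{-1/2}$.

Let $a_1,\dots,a_N$ be orthonormal rows of a Hadamard matrix, placed in the first $h$ coordinates. Let $z_1,\dots,z_N$ be independent and uniform in $\{\pm h^{-1/2}\}^h$, placed in the next $h$ coordinates. The stream starts with the points $x_j=a_j+z_j$ for $j\in[N]$. It ends with the points $a_j$ for $j\in J$, where $J$ is one of the blocks. We show that good centers reveal information about $(z_j)_{j\in J}$.

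Put $\eta=\frac1{12}$, and assume the event of Fact~\ref{fact:gram}. Then the Gram matrix of the $x_j$ has its eigenvalues in $[2-\eta,2+\eta]$. The squared norms of all the points sum to $T=2N+k-1\le3N$. Consider the clustering into the pairs $\{x_j,a_j\}$ for $j\in J$, and one cluster containing the rest. Using $\Delta(Y)=\sum_{y\in Y}\norm y^2-\norm{\sum_{y\in Y}y}^2/|Y|$, we get
\begin{equation}\label{eqn:lb-upper}
\OPTs\le T-\tfrac52(k-1)-(2-\eta).
\end{equation}

Let $C$ be the output, and let $P$ be the orthogonal projection onto its span, which has dimension at most $k$. Put $\alpha=\sum_{j\in J}\norm{Pa_j}^2$ and $w=\sum_{j\in J}\norm{Pz_j}^2$. Since $\norm{Px_j}^2\le(1+\eta)\norm{Pa_j}^2+13\norm{Pz_j}^2$,
\[
\sum_{j\in J}\big(\norm{Px_j}^2+\norm{Pa_j}^2\big)\le(2+\eta)\alpha+13w .
\]
Let $Q$ be the projection onto the span of $\{x_j:j\notin J\}$. This span is orthogonal to every $a_j$ with $j\in J$, so
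\[
\sum_{j\notin J}\norm{Px_j}^2\le(2+\eta)\,\mathrm{tr}(PQ)\le(2+\eta)(k-\alpha).
\]
A point is at least as far from $C$ as from the span of $C$. Therefore
\begin{equation}\label{eqn:lb-lower}
\Phi(C,X)\ge T-(2+\eta)k-13w .
\end{equation}
If the algorithm succeeds, then $\Phi(C,X)\le\OPTs+\eps T\le\OPTs+(k-1)/8$. Combining this with~(\ref{eqn:lb-upper}) and~(\ref{eqn:lb-lower}) gives
\[
13w\ge\frac{k-1}2-\eta(k+1)-\frac{k-1}8\ge\frac{k-1}8 .
\]
So $w\ge(k-1)/104$ with probability at least $\frac23-\frac16=\frac12$.

Now fix any projection $P$ of rank at most $k$. Let $z$ be distributed as $z_j$, and let $g$ be an independent standard Gaussian vector. Then
\[
\E\,e^{h\norm{Pz}^2/4}=\E\,e^{\sqrt{h/2}\,\langle Pg,z\rangle}\le\E\,e^{\norm{Pg}^2/4}\le2^{k/2}.
\]
Hence the set of blocks with $w\ge(k-1)/104$ has measure at most $(2^{k/2}e^{-h/416})^{k-1}$. For large $c_1$ this is at most $2^{-(k-1)h/416}$. For each $J$, the projection $P$ is determined by the coins and by the memory after the first $N$ points. Lemma~\ref{lem:fano} now gives $b\ge K((k-1)h/832-1)=\Omega(kd/\eps)$. \qed

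\section{Conclusion and open problems}

For small $\eps$, the list-$k$-means problem needs lists of size $k^{\Theta(k/\eps)}$, and in high dimension it needs space for $\Theta(k/\eps)$ points. A single pass attains both bounds, and the same is true of the corresponding bounds for any $t$ of the clusters.

Two questions remain. First, we have not optimised the additive term in Theorem~\ref{thm:ptas}, which pays for selecting a candidate and assigning the points. We do not know its true order, or whether it can be made independent of $n$. Second, Theorem~\ref{thm:lower}(a) applies only to lists that are oblivious to the constraint. It does not exclude a running time of $2^{O(k/\eps)}\poly(n,d)$ for classical $k$-means. The conditional lower bound of Karthik and Minzer~\cite{km26} rules out exponents $(k/\eps)^{1-\beta}$ for constant $\beta>0$, and so leaves room for such an algorithm.

\appendix
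\section{Proof of Lemma~\ref{lem:groups}}\label{app:groups}

The {\em record} of a set consists of its size, $s$ independent uniform samples, and its members with their positions if there are at most $s$ of them. The records of two disjoint sets can be merged: take each sample from one of the two sets, with probability proportional to its size. Inserting a point is a special case of merging. The coins used for this never affect the partition.

\paragraph{When $W$ is known approximately.} Suppose $0<W\le F\le2W$. We describe a {\em run with guess $F$}, which processes any fixed suffix of the stream.

A point $y$ at distance $\delta_y$ from the current anchors becomes an anchor with probability $p_y=\min(1,\delta_y^2/F)$. The first point has $p_y=1$. The point is then attached to the nearest anchor opened so far, possibly itself. Its squared distance to this anchor is at most $Fp_y$. We group the points by colour, by anchor, and by the least $r^2\in\{F/n,2F/n,4F/n,\dots\}$ that is at least this squared distance. There are $O(\Gamma\log n)$ groups per anchor, and
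\[
\sum_G|G|r_G^2\le F+2F\sum_yp_y .
\]
We store the anchors with their positions, so the group of a point can be recomputed.

Let $d_y$ be the distance from $y$ to its center in an optimal solution for $Y$. Split every optimal cluster into the rings $d_y^2\le F/n$ and $2^{j-1}F/n<d_y^2\le2^jF/n$ for $j\ge1$. There are $O(k\log n)$ nonempty rings. Within a ring, the expected sum of the $p_y$, up to and including its first anchor, equals the probability that the ring gets an anchor. It is therefore at most $1$. Every later point of the ring has $\delta_y^2\le6d_y^2+2F/n$, so the later points of all rings contribute at most $8$ in total.

Thus $\E\sum_yp_y=O(k\log n)$, and this is also the expected number of anchors. By Markov's inequality, both quantities are $O(k\log n)$ with probability at least $0.99$. A run that opens more anchors than this bound is abandoned.

\paragraph{Removing the assumption.} Alongside, execute \Net\ with capacity $k$ and all radii equal to $1$. This is deterministic. For each colour, every stored point keeps the record of the points whose chain in Lemma~\ref{lem:cover} ends in it. These points lie within $4\theta$ of it, so at the end $W\le16n\theta^2$. If $\theta>0$, some $k+1$ points are pairwise at distance at least $\theta/2$, and so $W\ge\theta^2/8$.

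We maintain one run for each power of two $F$ in the window $[\theta^2/8,\ 64k^2n\theta^2]$. There are $O(\log(nk))$ runs at any time, and the window only moves upwards. Suppose an arriving point raises the threshold from $\theta_0$ and brings a new guess $F$ into the window. Then $F>64k^2n\theta_0^2$. The run with guess $F$ starts with this point.

The new run groups the earlier points using a copy of the state of \Net\ just before the arrival. Join two stored points if they are within distance $8\theta_0$. For each connected component and each colour, merge the records into one group. This gives at most $\Gamma k$ groups, each within distance $8k\theta_0$ of a stored point. They add at most $64k^2n\theta_0^2<F$ to $\sum_G|G|r_G^2$. The group of an earlier point can be recomputed from the copy, because its nearest stored point is within $8\theta_0$ of the end of its chain and so lies in the same component.

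If $\theta>0$ at the end, the window contains a power of two in $[W,2W]$. We return the surviving run with the least value of $\sum_G|G|r_G^2$, which is $O(k\log n)\cdot W$ with probability at least $0.99$. If $\theta=0$ at the end, the components of the final state form the required groups, with $r_G=0$. \qed

\end{document}
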